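\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Universality of generic matrix completion in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the systems of equations that arise when a generic matrix of fixed rank $r\geq 3$ is recovered from some of its entries. Up to stable birational equivalence, they are exactly the systems that ask for a preimage of a generic value of a quadratic polynomial map. The proof is an explicit construction in coordinates adapted to two trees of linear relations. It shows that deciding unique completability in rank three is polynomial-time equivalent to deciding generic injectivity of quadratic maps, and that counting completions is \#P-hard. We also restrict the possible monodromy groups, and construct patterns whose two completions meet only in arbitrarily high codimension. A valuation argument shows that universality over $\QQ$ fails in rank two.
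\end{abstract}

\maketitle

\section{Introduction}

This paper treats the recovery of a low-rank matrix from some of its entries as a problem in birational geometry. The positions of the observed entries form a bipartite graph, called a \emph{pattern}. For a generic complex matrix of rank $r$, the number of matrices of rank at most $r$ with the same observed entries depends only on the pattern. When this number is one, the pattern is \emph{uniquely completable}. The study of such patterns was begun by Singer and Cucuringu~\cite{SC}, and continued by Kir\'aly, Theran and Tomioka~\cite{KTT}, by Jackson, Jord\'an and Tanigawa~\cite{JJT}, and by Pimentel-Alarc\'on, Boston and Nowak~\cite{PBN}. In rank two, Bernstein characterized the patterns with finitely many completions~\cite{Ber}.

The model for this theory is the rigidity of bar frameworks. By theorems of Connelly~\cite{Con} and of Gortler, Healy and Thurston~\cite{GHT}, a generic framework with at least $d+2$ vertices in $\mathbb{R}^d$ is determined by its edge lengths exactly when it has a stress matrix of maximal rank. This gives a randomized polynomial-time test. Singer and Cucuringu proposed the analogous test for matrix completion. Their condition is sufficient~\cite{JJT,KTT}, but it is not necessary~\cite[Section~7.3]{GTT}, and the problem of recognizing uniquely completable patterns has remained open.

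If the observed values may be chosen, completion is NP-hard already in rank three~\cite{Pee}. In the same way, linkages with chosen edge lengths can encode arbitrary polynomial equations~\cite{KM}. For generic values, two obstacles prevent the use of such constructions. A pattern contains no numbers, so the linear relations that it forces among rows or columns have generic coefficients. Moreover, every equation that it imposes has a generic right-hand side. This leads to the basic question behind the recognition problem: which systems of equations can a pattern encode?

We answer this question in every rank $r\geq 3$. The \emph{completion map} of a pattern sends a matrix of rank at most $r$ to its observed entries. A \emph{quadratic map} is a polynomial map of degree at most two with rational coefficients. Two maps are \emph{stably equivalent} if, after taking products with identity maps of affine spaces, they differ by birational changes of coordinates over $\QQ$ on their sources and images.

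\begin{thm}\label{thm:main}
Fix $r\geq 3$. For every quadratic map $F$, one can construct in polynomial time a pattern whose completion map in rank $r$ is stably equivalent to $F$. If the components of $F$ are algebraically independent, then so are the observed entries. Conversely, every completion map, in any rank, is stably equivalent to a quadratic map.
\end{thm}

\begin{corollary}\label{cor:equivalence}
The following problems are equivalent under polynomial-time many-one reductions:
\begin{enumerate}[(i)]
\item deciding unique completability in any one fixed rank $r\geq 3$;
\item deciding unique completability when the rank is part of the input;
\item deciding whether a quadratic map is generically injective.
\end{enumerate}
\end{corollary}

We do not know whether these problems can be solved in randomized polynomial time. Thus the corollary identifies the problem of Singer and Cucuringu up to reductions, but it neither supplies an efficient test nor excludes one.

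Our construction arranges the linear relations among the rows in a tree, and those among the columns in a second tree. Rescaling along the trees removes the generic coefficients. A sum of three entries is then carried through the product of the two trees until it becomes a single observed entry. Each step adds a row or a column together with exactly $r$ observations, which serve as its coordinates and reveal nothing about the earlier unknowns. One of the steps needs three independent vectors, and this is where the hypothesis $r\geq 3$ enters.

Quadratic maps form a proper class of maps up to stable equivalence. Corollary~\ref{cor:generous} shows that any two completions can be exchanged by monodromy, which excludes $x\mapsto x^3$. On the other hand, Theorem~\ref{thm:nofold} gives patterns with no stress and exactly two completions, for which the completion map is unramified at every rank $r$ matrix that is isolated in its fiber. Hence non-uniqueness cannot be detected by looking for a fold of the completion map. Theorem~\ref{thm:ranktwo} shows that the bound $r\geq 3$ in Theorem~\ref{thm:main} is sharp.

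The paper has the following structure. Section~\ref{sec:prelim} introduces stable equivalence and a normal form for quadratic maps. In Section~\ref{sec:forests}, we replace patterns by more flexible systems of measurements. Theorem~\ref{thm:main} is proved in Section~\ref{sec:construction}. Section~\ref{sec:fibers} concerns the fibers of completion maps, and Section~\ref{sec:ranktwo} treats rank two. In Section~\ref{sec:lines}, we realize the lines on a cubic surface as completions and prove that counting completions is \#P-hard.

\section{Patterns and quadratic maps}\label{sec:prelim}

\subsection{Stable equivalence}
Let $X$ be a rational variety over $\QQ$, and let $\varphi_1,\dots,\varphi_N$ be rational functions on $X$. We attach to the map $\varphi$ the field extension $L/K$, where $L=\QQ(X)$ and $K=\QQ(\varphi_1,\dots,\varphi_N)$. A general complex fiber of $\varphi$ over its image is finite exactly when $L/K$ is finite, and it then has $[L:K]$ points. In particular, $\varphi$ is generically injective if and only if $L=K$.

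\begin{definition}
An extension $L'/K'$ is a \emph{stabilization} of $L/K$ if $L'=L(t)$ and $K'=K(t)$, where $t=(t_1,\dots,t_s)$ is algebraically independent over $L$. Two extensions, or the corresponding maps, are \emph{stably equivalent} if they have isomorphic stabilizations.
\end{definition}

This is an equivalence relation. It preserves finiteness, the degree, and the monodromy group with its action on a general complex fiber. Simplifying a polynomial map by adding variables is a familiar device from the work of Bass, Connell and Wright~\cite{BCW}.

\begin{rem}\label{rem:count}
Each field $K$ below comes with a list of generators. In every step of our construction, the length of the list changes by the same amount as the transcendence degree of $K$. So if the first list is algebraically independent, all of them are.
\end{rem}

\subsection{Completion maps}
Let $m,n\geq r$, and let $X_r$ be the variety of $m\times n$ matrices of rank at most $r$. Its dimension is $r(m+n-r)$. A pattern $G$ is given by a set $E\subset[m]\times[n]$, and its completion map has the extension
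\[
L_G=\QQ(X_r)\ \supset\ K_G=\QQ(A_{ij}:(i,j)\in E).
\]
We call $G$ \emph{finitely completable} if this extension is finite, and \emph{minimal} if in addition $|E|=r(m+n-r)$. Let $S$ and $M$ be matrices of sizes $(m-r)\times r$ and $r\times n$. The map
\begin{equation}\label{eq:chart}
(S,M)\longmapsto \begin{pmatrix}M\\ SM\end{pmatrix}
\end{equation}
is birational onto $X_r$. In these coordinates the completion map is quadratic, which proves the last assertion of Theorem~\ref{thm:main}.

\subsection{A normal form}
Take variables $\alpha_1,\dots,\alpha_p$ and $\beta_1,\dots,\beta_q$, and put $\alpha_0=\beta_0=1$. A \emph{trinomial map} is a map in these variables each of whose components is a sum of three monomials $\alpha_i\beta_j$, with $i,j\geq0$. The three monomials need not be distinct.

\begin{lemma}\label{lm:normal}
From a quadratic map $F(x_1,\dots,x_k)$ one can compute in polynomial time a trinomial map whose extension is a stabilization of that of $F$, with $x_i=(\alpha_i+\beta_i)/2$ for $1\leq i\leq k$.
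\end{lemma}

\begin{proof}
Write $F(x)=B(x,x)+\ell(x)$, with $B$ symmetric bilinear and $\ell$ affine. Put $x=(\alpha+\beta)/2$ and $t=\alpha-\beta$. Then
\[
\widetilde F:=B(\alpha,\beta)+\ell(x)=F(x)-\tfrac14B(t,t),
\]
so $(\widetilde F,t)$ gives a stabilization. After clearing denominators, its components are integer combinations of the monomials $\alpha_i\beta_j$.

Consider sequences of polynomials $g_1,\dots,g_s$ with $g_\nu=-g'_\nu-g''_\nu$, where $g'_\nu$ and $g''_\nu$ are monomials $\alpha_i\beta_j$ or earlier terms. Modulo constants, the choice $g''_\nu=1$ performs a negation, so two steps perform an addition. By repeated doubling, we find a sequence of polynomial length that contains every component up to a constant.

Introduce new variables $\zeta_1,\dots,\zeta_s$, counted among the $\alpha$'s. Let $\tau_\nu$ be the formal sum $g_\nu+g'_\nu+g''_\nu$ with each term $g_\mu$ of the sequence replaced by $\zeta_\mu$. By induction, $\zeta_\nu-g_\nu$ is an integer combination of $\tau_1,\dots,\tau_\nu$. Hence the $\tau_\nu$ generate $\QQ(\alpha,\beta,\zeta)$ freely over $\QQ(\alpha,\beta)$, and adding them to the list of components gives a stabilization. A component equal to $g_\nu$ up to a constant may now be replaced by $\zeta_\nu+1+1$. The result is a trinomial map.
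\end{proof}

\section{Measurement systems and forests}\label{sec:forests}

In this section and the next, we fix $r\geq 3$. A matrix of rank at most $r$ is a table of dot products between row vectors and column vectors of length $r$. We now allow these vectors to satisfy prescribed linear relations, and we allow linear combinations of dot products to be observed.

\begin{definition}
A \emph{system} $\Sigma=(R,C,\cT)$ consists of finite-dimensional $\QQ$-vector spaces $R$ and $C$ and a finite list $\cT$ in $\widehat R\otimes\widehat C$, where
\[
\widehat R=R\oplus\langle e_1,\dots,e_r\rangle,\qquad \widehat C=C\oplus\langle f_1,\dots,f_r\rangle .
\]
Let $u$ and $v$ be generic linear maps from $\widehat R$ and $\widehat C$ to $r$-space, and let $L_\Sigma$ be the rational function field in their matrix entries. The \emph{value} $[T]$ of a tensor $T$ is defined linearly by $[\rho\otimes\gamma]=u(\rho)\cdot v(\gamma)$. The field $K_\Sigma$ is generated by the coordinates of all $u(e_s)$ and $v(f_s)$ and by the values $[T]$ for $T\in\cT$.
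\end{definition}

We refer to elements of $R$ as rows and to elements of $C$ as columns. Every statement below has a transposed version, which we use freely. Since $K_\Sigma$ depends only on the span of $\cT$, we may change a member of $\cT$ by a sign or by a linear combination of the other members.

\begin{lemma}\label{lm:adjoin}
Let $\gamma_1,\dots,\gamma_k\in C$ be linearly independent, with $0\leq k\leq r$, and let $T_1,\dots,T_k\in\widehat R\otimes\widehat C$. Replace $R$ by $R\oplus\QQ y$, and add to $\cT$ the tensors
\[
T_i+y\otimes\gamma_i\quad(1\leq i\leq k),\qquad y\otimes f_s\quad(1\leq s\leq r-k).
\]
The new extension is a stabilization of $L_\Sigma/K_\Sigma$.
\end{lemma}

\begin{proof}
As $v$ is generic, the $r$ vectors $v(\gamma_i)$ and $v(f_s)$ form a basis. So the $r$ new values arise from the coordinates of $u(y)$ by an invertible affine transformation over $L_\Sigma$.
\end{proof}

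We describe this operation as \emph{adjoining} $y$ with the tensors $T_i+y\otimes\gamma_i$, leaving the tensors $y\otimes f_s$ understood. If $k=0$, we say that $y$ is \emph{pinned}.

\begin{definition}\label{def:forest}
A \emph{forest} in $R$ is a spanning set $I\subset R$, built from the empty set by steps of three kinds.
\begin{enumerate}[(a)]
\item Add a vector outside the current span.
\item Choose $\rho_0\in I$, and add vectors $\rho_1,\dots,\rho_r$ that raise the dimension of the span by $r-1$ and satisfy $\rho_0+\sum_{k=1}^r\varepsilon_k\rho_k=0$, with $\varepsilon_k=\pm1$. The set $\{\rho_0,\dots,\rho_r\}$ is called a \emph{block}.
\item Choose $\rho\in I$, and add a vector $y$ outside the current span. The pair $\{\rho,y\}$ is called a \emph{link}.
\end{enumerate}
\end{definition}

Any $r$ members of a block are linearly independent. By a dimension count, the block relations form a basis of all linear relations on $I$.

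\begin{definition}\label{def:reduced}
Let $I\subset R$ and $J\subset C$ be forests. A \emph{cell} is a tensor $\rho\otimes\gamma$, $\rho\otimes f_s$ or $e_s\otimes\gamma$, with $\rho\in I$ and $\gamma\in J$. A \emph{link tensor} is a tensor $\pm(y-\rho)\otimes\gamma$, where $\{\rho,y\}$ is a link and $\gamma\in J$, or a tensor of the transposed form. We call $\gamma$ its \emph{cofactor}. The system is \emph{reduced} if $\cT$ consists of cells and link tensors, and each link occurs at most $r$ times, with linearly independent cofactors.
\end{definition}

\begin{prop}\label{pr:pattern}
From a reduced system $\Sigma$ one can compute in polynomial time a pattern $G$ such that $L_G/K_G$ is stably equivalent to $L_\Sigma/K_\Sigma$.
\end{prop}

\begin{proof}
We first remove the links. Let $\{\rho,y\}$ be a link with cofactors $\gamma_1,\dots,\gamma_k$. Adjoin rows $\rho_2,\dots,\rho_{r-1}$, where $\rho_s$ comes with the tensors $\rho_s\otimes\gamma_1,\dots,\rho_s\otimes\gamma_k$. Put
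\[
\rho_r=y-\rho-\rho_2-\dots-\rho_{r-1}.
\]
In the forest, we replace the link by the block $\{\rho,y,\rho_2,\dots,\rho_r\}$. The new tensors are then cells, and modulo them $(y-\rho)\otimes\gamma_i$ equals the cell $\rho_r\otimes\gamma_i$. We may therefore assume that there are no links and that $\cT$ consists of cells.

The rows of $G$ are the elements of $I$, the symbols $e_1,\dots,e_r$, and $r$ further \emph{probe rows} for each block of $J$. The columns are defined symmetrically. We observe the cells in $\cT$, all positions $(e_s,f_{s'})$, and all positions that pair a member of a block with one of the probes of that block.

Attach independent generic vectors $U_\rho$ and $V_\gamma$ of length $r$ to the rows and columns of $G$, and let $\widetilde L$ be the field generated by their coordinates. The products $U_\rho\cdot V_\gamma$ generate $L_G$. Together with the $r^2$ coordinates $U_e$ of $U_{e_1},\dots,U_{e_r}$, they generate $\widetilde L$. Put $\widetilde K=K_G(U_e)$. Comparing transcendence degrees, we see that $\widetilde L/\widetilde K$ is a stabilization of $L_G/K_G$. We show that it is also a stabilization of $L_\Sigma/K_\Sigma$.

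For each block of $I$, written as in Definition~\ref{def:forest}, define $\lambda_1,\dots,\lambda_r\in\widetilde L^{*}$ by
\[
U_{\rho_0}+\sum_{k=1}^r\varepsilon_k\lambda_kU_{\rho_k}=0 .
\]
Set $\mu_\rho=1$ for the rows added in a step (a), and recursively $\mu_{\rho_k}=\lambda_k\mu_{\rho_0}$. The vectors
\begin{equation}\label{eq:rescale}
u(\rho)=\mu_\rho U_\rho\quad(\rho\in I),\qquad u(e_s)=U_{e_s}
\end{equation}
satisfy all block relations, so they define a linear map on $\widehat R$. Define $v$ in the same way. For each probe column $\gamma$ of the block above, put $w_{k\gamma}=U_{\rho_k}\cdot V_\gamma$ for $1\leq k\leq r$. Let $t$ be the list of all $\lambda$'s and $w$'s from both forests. It has $r+r^2$ members for each block.

The entries of $u$, $v$ and $t$ generate $\widetilde L$. Indeed, \eqref{eq:rescale} and its transpose recover all vectors other than the probes, and the $w$'s then recover the probes. If there are $b$ blocks in total, the number of these generators is
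\[
r(|I|+|J|-b+2r)+b(r+r^2)=r(|I|+|J|+2r+br),
\]
which is the transcendence degree of $\widetilde L$. So they are algebraically independent, and $\widetilde L=L_\Sigma(t)$.

It remains to identify $\widetilde K$. The observed entries between a block and its probes are the $w_{k\gamma}$ and the sums $-\sum_k\varepsilon_k\lambda_kw_{k\gamma}$. Since the matrix $(w_{k\gamma})$ is invertible, these entries, taken over all blocks, generate $\QQ(t)$. Over $\QQ(U_e)$, the entries at the positions $(e_s,f_{s'})$ generate the same field as the coordinates of the $v(f_{s'})$. Finally, the entry at a cell differs from the value of that cell by a factor in $\QQ(t)^*$. Hence $\widetilde K=K_\Sigma(t)$.
\end{proof}

\section{A pattern for every quadratic map}\label{sec:construction}

We prove Theorem~\ref{thm:main} in three steps. We encode a trinomial map in a system, describe two moves that carry a cell through the forests, and use them to make the system reduced.

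\subsection{The initial system}\label{sec:initial}
Let $\Phi$ be a trinomial map. Let $R$ and $C$ have bases $a_0,\dots,a_p$ and $b_0,\dots,b_q$. We let $\cT$ consist of the tensors
\begin{equation}\label{eq:initial}
a_i\otimes f_s,\quad e_s\otimes b_j\quad(\text{all }i,j,\text{ and }s\leq r-1),\qquad a_0\otimes f_r,\quad e_r\otimes b_0,
\end{equation}
together with one tensor $\sum_{k=1}^3a_{i_k}\otimes b_{j_k}$ for each component $\sum_{k=1}^3\alpha_{i_k}\beta_{j_k}$ of $\Phi$.

\begin{lemma}\label{lm:initial}
The extension of this system is a stabilization of that of $\Phi$, under the identification
\begin{equation}\label{eq:alpha}
\alpha_i=\frac{\det(u(e_1),\dots,u(e_{r-1}),u(a_i))}{\det(u(e_1),\dots,u(e_{r-1}),u(a_0))},\qquad
\beta_j=\frac{\det(v(f_1),\dots,v(f_{r-1}),v(b_j))}{\det(v(f_1),\dots,v(f_{r-1}),v(b_0))}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K_0$ be generated by the coordinates of all $u(e_s)$ and $v(f_s)$ and by the values of~\eqref{eq:initial}. The vectors $u(a_0)$ and $v(b_0)$ are defined over $K_0$. Let $W$ be the span of $u(e_1),\dots,u(e_{r-1})$, and let $W'$ be the span of $v(f_1),\dots,v(f_{r-1})$. The dot product pairs $W$ and $W'$ perfectly. Let $\pi$ be the projection onto $W$ along $W'^{\perp}$, and let $\pi'$ be the projection onto $W'$ along $W^\perp$. By~\eqref{eq:initial}, all $\pi u(a_i)$ and $\pi'v(b_j)$ are defined over $K_0$.

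Put $\eta=(1-\pi)u(a_0)$ and $\eta'=(1-\pi')v(b_0)$. These vectors span $W'^\perp$ and $W^\perp$, so $\eta\cdot\eta'\neq0$. We have $u(a_i)=\pi u(a_i)+\alpha_i\eta$ and $v(b_j)=\pi'v(b_j)+\beta_j\eta'$, and therefore
\[
[a_i\otimes b_j]=\pi u(a_i)\cdot\pi'v(b_j)+(\eta\cdot\eta')\,\alpha_i\beta_j .
\]
Thus $L_\Sigma=K_0(\alpha,\beta)$ and $K_\Sigma=K_0(\Phi)$. The generators of $K_0$, together with $\alpha_1,\dots,\alpha_p$ and $\beta_1,\dots,\beta_q$, number $2r^2+r(p+q+2)$. This is the transcendence degree of $L_\Sigma$, so they are algebraically independent.
\end{proof}

We now equip the system with forests. Adjoin pinned rows $h$, $h_1,\dots,h_{r-1}$ and $a_i^{(2)},\dots,a_i^{(r-1)}$ for all $i$. Adjoin pinned columns $g$ and $b_j^{(2)},\dots,b_j^{(r-1)}$ for all $j$. Define $h_r$, $a_i^{(r)}$ and $b_j^{(r)}$ so that each of the sets
\begin{equation}\label{eq:blocks}
\{h,h_1,\dots,h_r\},\qquad \{h,a_i,a_i^{(2)},\dots,a_i^{(r)}\},\qquad \{g,b_j,b_j^{(2)},\dots,b_j^{(r)}\}
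\end{equation}
has sum zero. These sets are the blocks of two forests, grown from $h$ and from $g$. Apart from the sums of three terms that come from $\Phi$, all tensors in $\cT$ are cells.

\subsection{Two moves}
We write $\equiv$ for congruence modulo the cells and link tensors in $\cT$.

\begin{lemma}\label{lm:moves}
Let $\rho\in I$ and $\gamma\in J$. Each of the following operations adjoins a column $c$, which we link to $\gamma$. It stabilizes the extension and adds only cells and link tensors.
\begin{enumerate}[(i)]
\item Suppose that $\rho$ and $\rho'$ are distinct members of a block with sum zero. Adjoin $c$ with $\rho\otimes(c-\gamma)$ and with $\sigma\otimes c$ for the $r-1$ other members $\sigma$ of the block. Then $\rho\otimes\gamma\equiv-\rho'\otimes c$.
\item Suppose that $\{\rho,\rho'\}$ and $\{\rho',\rho''\}$ are links, and that $\rho,\rho',\rho''$ are linearly independent. Adjoin $c$ with $\rho\otimes(c-\gamma)$, $(\rho-\rho')\otimes c$ and $(\rho'-\rho'')\otimes c$. Then $\rho\otimes\gamma\equiv\rho''\otimes c$.
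\end{enumerate}
\end{lemma}

\begin{proof}
The rows that multiply $c$ are linearly independent. There are $r$ of them in (i) and $3\leq r$ of them in (ii), so Lemma~\ref{lm:adjoin} applies. In both cases $\rho\otimes\gamma\equiv\rho\otimes c$. The block relation then gives (i), and telescoping gives (ii).
\end{proof}

\subsection{Sums of three cells}
\begin{prop}\label{pr:reduce}
The system of Section~\ref{sec:initial} has a stabilization that is reduced. It is obtained by adjoining nineteen rows or columns for each component of $\Phi$.
\end{prop}

\begin{proof}
Let $T=\sum_{k=1}^3a_{i_k}\otimes b_{j_k}$ be one of the sums. Fix $k$, and write $a=a_{i_k}$ and $b=b_{j_k}$. Five moves give
\[
a\otimes b\ \equiv\ -h\otimes c_k\ \equiv\ h_k\otimes c_k'\ \equiv\ y_k\otimes b\ \equiv\ -y_k'\otimes g\ \equiv\ -h_k\otimes d_k .
\]
In order, these moves are the following.
\begin{enumerate}[(1)]
\item Move (i) from $a$ to $h$. It adjoins $c_k$, linked to $b$.
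\item Move (i) from $h$ to $h_k$. It adjoins $c_k'$, linked to $c_k$.
\item The transpose of (ii) along $c_k',c_k,b$. It adjoins $y_k$, linked to $h_k$.
\item The transpose of (i) from $b$ to $g$. It adjoins $y_k'$, linked to $y_k$.
\item Move (ii) along $y_k',y_k,h_k$. It adjoins $d_k$, linked to $g$.
\end{enumerate}
After doing this for $k=1,2,3$, we have $T\equiv-\sum_{k=1}^3h_k\otimes d_k$.

Let $d$ be a new column linked to $g$, and put $D_k=h_k\otimes(d-d_k)$. Adjoin $d$ with the $r$ tensors
\[
D_2,\qquad D_3,\qquad h\otimes d,\qquad h_s\otimes d\quad(4\leq s\leq r).
\]
This is allowed because $h,h_2,\dots,h_r$ are linearly independent. The first block in~\eqref{eq:blocks} gives $(h_1+h_2+h_3)\otimes d\equiv0$, so $T\equiv D_1+D_2+D_3$. We may thus replace $T$ by $D_1$.

It remains to treat $D_1$, $D_2$ and $D_3$. For each $k$, apply the transpose of move (ii) to $h_k\otimes d_k$ along $d_k,g,d$. It adjoins a row $z_k$ linked to $h_k$, and gives $h_k\otimes d_k\equiv z_k\otimes d$. We replace $D_k$ by the link tensor $(h_k-z_k)\otimes d$, to which it is now congruent.

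The table lists the links created for $T$, each with all of its cofactors.
\[
\begin{array}{c|ccccccc}
\text{link}&\{b,c_k\}&\{c_k,c_k'\}&\{h_k,y_k\}&\{y_k,y_k'\}&\{g,d_k\}&\{h_k,z_k\}&\{g,d\}\\ \hline
\text{cofactors}&a,\ y_k&h,\ y_k&c_k',\ d_k&b,\ d_k&y_k',\ z_k&d_k,\ d&z_1,\ z_2,\ z_3
\end{array}
\]
Each link has at most three cofactors, and they are linearly independent. Different sums $T$ use different links, so the final system is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:equivalence}]
Apply Lemmas~\ref{lm:normal} and~\ref{lm:initial}, followed by Propositions~\ref{pr:reduce} and~\ref{pr:pattern}. Each step takes polynomial time. The assertion on algebraic independence follows from Remark~\ref{rem:count}, and the converse follows from~\eqref{eq:chart}. In the corollary, (i) is a special case of (ii), the chart~\eqref{eq:chart} reduces (ii) to (iii), and the theorem reduces (iii) to (i).
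\end{proof}

\section{Fibers of completion maps}\label{sec:fibers}

We now study pairs of completions. The identity in the next proof is classical. It gives the Jacobian conjecture in degree two~\cite{BCW}, and it is known in rigidity theory as averaging~\cite{CW}.

\begin{prop}\label{pr:average}
Let $F$ be a quadratic map, and let $Z$ be an irreducible component of the complex algebraic set $\{(x,x'):F(x)=F(x')\}$.
\begin{enumerate}[(i)]
\item The exchange $(x,x')\mapsto(x',x)$ preserves $Z$.
\item Suppose that $x=(S,M)$ and that $F$ is affine in each of $S$ and $M$. Then $\{x:(x,x)\in Z\}$ is the image of $Z$ under $((S,M),(S',M'))\mapsto(S,M')$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\xi=x-x'$. Put $z=(x+x')/2$ in case (i), and $z=(S,M')$ in case (ii). In both cases, $(z,\xi)$ is a linear system of coordinates and
\[
F(x)-F(x')=DF(z)\,\xi .
\]
So the irreducible set $\{(z,\lambda\xi):(z,\xi)\in Z,\ \lambda\in\CC\}$ lies in our algebraic set. It contains $Z$, hence equals $Z$. Taking $\lambda=-1$ proves (i), and taking $\lambda=0$ proves (ii).
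\end{proof}

\begin{corollary}\label{cor:generous}
Let $G$ be finitely completable in some rank. Then any two completions of a general partial matrix are exchanged by an element of the monodromy group.
\end{corollary}

\begin{proof}
We use the chart~\eqref{eq:chart}. The orbits of the monodromy group on ordered pairs of completions correspond to the components $Z$ that dominate the image. Now apply Proposition~\ref{pr:average}(i).
\end{proof}

In particular, no completion map is stably equivalent to $x\mapsto x^3$, whose monodromy group is cyclic of order three.

Let $X^\circ$ be the manifold of complex matrices of rank exactly $r$. Suppose that $G$ is minimal and has two completions. Let $Z\subset X^\circ\times X^\circ$ be the closure of the set of pairs $(A,A')$, where $A$ is general and $A'$ is the other completion of its observed entries. We call $Y=\{A:(A,A)\in Z\}$ the \emph{coincidence locus}.

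\begin{thm}\label{thm:nofold}
Let $r\geq3$ and $k\geq2$. There is a minimal pattern with exactly two completions in rank $r$ whose coincidence locus has codimension at least $k$. Its completion map is a local isomorphism at every point of $X^\circ$ that is isolated in its fiber.
\end{thm}

\begin{proof}
The map $F=(x_1^2,x_1x_2,\dots,x_1x_k)$ is dominant of degree two, with involution $x\mapsto-x$. Let $G$ be the pattern constructed from it. It is minimal and has two completions. Consider the functions $\alpha=(\alpha_1,\dots,\alpha_k)$ and $\beta=(\beta_1,\dots,\beta_k)$. By~\eqref{eq:rescale} and~\eqref{eq:alpha}, $\alpha$ is a $\mathrm{GL}_r$-invariant function of the vectors $U_\rho$. So it is a rational function on $X^\circ$ that depends only on the column space of the matrix. Likewise, $\beta$ depends only on the row space. The components of $\alpha$ are algebraically independent. Since $\alpha+\beta=2x$, we have
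\begin{equation}\label{eq:odd}
(\alpha+\beta)(A)=-(\alpha+\beta)(A')\qquad\text{for }(A,A')\in Z,
\end{equation}
wherever both sides are defined.

The open sets on which $r$ chosen rows are independent cover $X^\circ$. Fix one of them, with coordinates $(S,M)$ as in~\eqref{eq:chart}. There $\alpha$ is a function of $S$, and $\beta$ is a function of $M$. In these coordinates, the closure of $Z$ is a component of the set of pairs with equal images, and it dominates both factors. By Proposition~\ref{pr:average}(ii), the part of $Y$ in this chart is irreducible and dominates both the space of $S$ and the space of $M$. Hence, at a general point of it, $\alpha$ and $\beta$ are regular and $\alpha$ is a submersion. Near such a point, the equations $\alpha+\beta=0$ define a submanifold of codimension $k$, which contains $Y$ by~\eqref{eq:odd}.

Finally, suppose that $A$ is isolated in its fiber and is a critical point. Near $A$, the completion map is a finite map between manifolds of equal dimension, and its critical set is a hypersurface. The local degree is at least two at each point of this hypersurface. So the hypersurface lies in $Y$, contradicting $k\geq2$.
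\end{proof}

\section{Valuations and rank two}\label{sec:ranktwo}

The obstruction in rank two comes from the tropical geometry of the Grassmannian of planes. Speyer and Sturmfels identified its tropicalization with the space of trees~\cite{SS}. Cueto, H\"abich and Werner showed that each point of this space lifts to a valuation that is monomial in coordinates adapted to the tree~\cite{CHW}. The next lemma is a version of their result for matrices and general weights, in which case there is a short direct proof.

\begin{lemma}\label{lm:residue}
Let $w$ be a real valuation of $\QQ(X_2)$ that is trivial on $\QQ$. Suppose that the numbers $w(A_{ij})$ span a $\QQ$-vector space of dimension $\dim X_2$. Then the residue field of $w$ is $\QQ$.
\end{lemma}

\begin{proof}
The formulas
\[
A_{1j}=b_j,\qquad A_{ij}=a_ib_j(t_i-s_j)\quad(i\geq2),\qquad s_1=0,\quad s_2=1
\]
parametrize $X_2$ birationally. Form the complete graph on the $N=m+n-1$ points $t_i$ and $s_j$, and weight each edge by the valuation of the difference of its ends. Choose a spanning tree of maximal weight, with differences $\delta_1,\dots,\delta_{N-1}$. The weight of any edge equals the least weight on the path joining its ends in the tree: one inequality is the ultrametric inequality, and the other follows from maximality. Applying this to $s_2-s_1=1$, we may assume that $w(\delta_1)=0$.

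The $2(m+n)-4=\dim X_2$ elements $a_i$, $b_j$ and $\delta_2/\delta_1,\dots,\delta_{N-1}/\delta_1$ generate $\QQ(X_2)$. The group generated by their values contains all $w(A_{ij})$, so their values are linearly independent over $\QQ$. Distinct monomials in these generators thus have distinct values, and every element of value zero has a rational residue.
\end{proof}

\begin{thm}\label{thm:ranktwo}
Let $G$ be finitely completable in rank $r\leq2$. Then every algebraic number in the Galois closure of $L_G/K_G$ is expressible by radicals. Consequently, there is a quadratic map that is not stably equivalent to any completion map of rank at most two.
\end{thm}

\begin{proof}
For $r=1$, the graph $G$ is connected and $L_G=K_G$. Let $r=2$. Choose a transcendence basis among the observed entries, and let $K\subset K_G$ be the field that it generates. It suffices to treat the Galois closure $\Omega$ of $L_G/K$. Give $K$ the monomial valuation with weights that are linearly independent over $\QQ$. Let $K^h$ be its henselization, and embed $\Omega$ in an algebraic closure of $K^h$.

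Let $L'$ be the compositum of $K^h$ with a conjugate of $L_G$. By Lemma~\ref{lm:residue}, both $L'$ and $K^h$ have residue field $\QQ$. So every nonzero $z\in L'$ has a power $z^e$ that is an element of $K^h$ times a unit with residue $1$. By Hensel's lemma, this unit is an $e$th power in $L'$. The elements of $L'$ that have a power in $K^h$ therefore generate a subfield with the same value group and residue field as $L'$. There is no defect in residue characteristic zero~\cite{EP}, so this subfield is $L'$. It follows that $\Omega K^h/K^h$ is solvable. The algebraic numbers in $\Omega$ form a Galois extension of $\QQ$. Since $\QQ$ is algebraically closed in $K^h$, its group is a quotient of $\operatorname{Gal}(\Omega K^h/K^h)$. This proves the first assertion.

Now let $M$ be a quintic number field whose normal closure has group $S_5$. In a $\QQ$-basis of $M$, squaring is a dominant quadratic map $F$ in five variables. Let $\epsilon\in M\otimes\overline\QQ$ be the idempotent belonging to an embedding $\sigma\colon M\to\overline\QQ$. If $x$ is the generic point, then $x'=(1-2\epsilon)x$ is conjugate to $x$ over $\QQ(F)$. The vector $x-x'$ is proportional to $\epsilon$, so the ratios of its coordinates generate $\sigma(M)$. Hence the Galois closure of $\QQ(x)/\QQ(F)$ contains $\sigma(M)$. Stabilization does not change the algebraic numbers in a Galois closure, so $F$ has the required property.
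\end{proof}

This obstruction is arithmetic. It does not determine the complexity of unique completability in rank two.

\section{The twenty-seven lines}\label{sec:lines}

The condition that a hypersurface contain a given linear space can be written as a quadratic parametrization of its equation. We close with two applications of Theorem~\ref{thm:main} to maps of this kind.

\begin{example}
Let $\ell_0$ and $\ell_1$ be linear forms in $T_2,T_3$. A cubic form that vanishes on the line $\{T_0=\ell_0,\ T_1=\ell_1\}$ can be written uniquely as
\[
(T_0-\ell_0)\,Q_0(T_0,T_1,T_2,T_3)+(T_1-\ell_1)\,Q_1(T_1,T_2,T_3),
\]
with quadratic forms $Q_0$ and $Q_1$. This is a quadratic map from $4+10+6$ coefficients to the $20$ coefficients of a cubic. Its general fiber is the set of lines on a cubic surface, whose monodromy group is the Weyl group $W(E_6)$~\cite{Har}. So there is a minimal pattern with exactly $27$ completions in rank three and with monodromy group $W(E_6)$.
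\end{example}

\begin{corollary}
For every fixed $r\geq3$, computing the number of complex completions of a minimal pattern in rank $r$ is \#P-hard.
\end{corollary}

\begin{proof}
Counting perfect matchings in $3$-regular bipartite graphs is \#P-complete~\cite{DL}. Given such a graph, take a variable $x_i$ for each of the $N$ vertices on the right. For each vertex on the left, with neighbors $i,j,k$, form the polynomial
\[
P=(T_i-x_i)\,P_1(T_j,T_k)+(T_j-x_j)\,P_2(T_k)+(T_k-x_k)\,P_3 .
\]
Here $P_1$ and $P_2$ have degree at most one in each variable, $P_3$ is a constant, and their seven coefficients are new unknowns. For fixed $x$, this parametrizes bijectively the polynomials of degree at most one in each of $T_i,T_j,T_k$ that vanish at $x$.

The coefficients of the $N$ polynomials $P$ define a quadratic map $\CC^{8N}\to\CC^{8N}$. Its general fiber is in bijection with the common zeros of $N$ general polynomials of these multidegrees. By Bertini's theorem and B\'ezout's theorem on $(\mathbb{P}^1)^N$, the number of such zeros is the number of perfect matchings. This number is positive because the graph is regular, so the map is dominant. Theorem~\ref{thm:main} converts it into a minimal pattern with the same number of completions.
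\end{proof}

\end{document}
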